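# Time-dependent rotating dyonic AdS black holes in maximal gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an infinite-dimensional class of solutions of the $\mathcal N=4$, SO(4) truncation of 4-dimensional maximal gauged supergravity. They admit a twisting shear-free null congruence, and contain a dilaton, an axion and dyonic gauge fields, which may be non-abelian. No Killing vector is assumed. The radial dependence is found in closed form, leaving equations on a 3-manifold. The rotating dyonic black holes of Chow and Compère belong to this class. We prove that each of them with non-constant scalars, whatever its rotation, is the late-time limit of time-dependent solutions with arbitrarily many parameters.

## I. Introduction

Chow and Compère [1] found two families of dyonic anti-de Sitter (AdS) black holes in $\mathcal N=8$, SO(8) gauged supergravity. One is static and has 8 charges. The other rotates, has the four gauge fields pairwise equal, and extends the electric solutions of [2]. Rotating solutions have since been found with 4 independent charges [3], with 8 charges [4], and with NUT charge or acceleration [5]. All of these have two commuting Killing vectors and finitely many parameters.

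In Einstein–Maxwell theory, the Kerr–Newman solution belongs to a much larger class, built on a shear-free null geodesic congruence [6]. Its non-twisting vacuum members are the Robinson–Trautman spacetimes, which settle down to the Schwarzschild black hole [7]. Dafermos, Holzegel and Rodnianski noted that it is unclear whether this construction has a rotating analogue [8].

Less is known in supergravity. The closest earlier work is by Güven and Yörük [9], who derived Robinson–Trautman equations for one abelian gauge field and a dilaton, without axion, potential or twist. Nozawa and Torii [10] found neutral non-twisting solutions of gauged supergravity governed by Ricci flow. There are also particular time-dependent charged and dyonic solutions [11].

In this paper we obtain two results.

1. We generalize the rotating solution of [1] to a class with free functions. It allows twist, time dependence, an axion and non-abelian gauge fields simultaneously, and we verify every field equation analytically.
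2. We prove that the class contains time-dependent solutions with regular spherical sections that settle down to any given rotating black hole of [1] with non-constant scalars. The rotation and charges need not be small.

We know of no earlier twisting class of this kind in supergravity with running scalars. It lies in the $\mathcal N=4$ truncation, so it does not contain the generic 8-charge solutions of [4,5].

Several tools are borrowed from general relativity. The complex radial coordinate and the use of self-dual structure equations follow [6]. Our weighted derivatives are modelled on those of Geroch, Held and Penrose, and on the boundary calculus of Bernardi de Freitas and Reall [12].

Section II describes the theory. Section III gives the solutions and some special cases, and Section IV constructs the time-dependent black holes. Two appendices contain the verification of the field equations and a linear estimate.

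## II. Gauged supergravity

The bosonic fields of $\mathcal N=4$, SO(4) gauged supergravity are the metric, a dilaton $\varphi$, an axion $\chi$ and two SU(2) gauge fields $A_\pm$. Its solutions lift to 11 dimensions [13]. Define a complex scalar $z$ by $e^{-\varphi}+i\chi=\mathcal N_+$, where

$$\mathcal N_\pm=\frac{1\mp z}{1\pm z},\qquad P=\frac{dz}{1-|z|^2}.$$

The Lagrangian is

$$\mathcal L=R-2P_\mu\bar P^\mu-\sum_\pm \mathrm{Re}\big[\mathcal N_\pm (F_\pm^{\rm a})^2\big]+g^2\Big(2+\frac{4}{1-|z|^2}\Big).\tag{2.1}$$

Here $F=dA+\frac12[A\wedge A]=F^{\rm s}+F^{\rm a}$ is split into self-dual and anti-self-dual parts. The gauge coupling is absorbed into the bracket, and products of Lie algebra elements use the invariant bilinear form. For abelian fields, (2.1) is the $\mathrm U(1)^2$ theory of [1], with $A_+=A^1$ and $A_-=A^2$.

The gauge field equation is $D_AG=0$, where $G$ is the real 2-form for which $G+i\mathcal NF$ is self-dual. The other equations are

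$$\Box z+\frac{2\bar z(\partial z)^2}{1-|z|^2}+2g^2z+\frac{(1-|z|^2)^2}{2}\sum_\pm\frac{\pm(F^{\rm s}_\pm)^2}{(1\pm\bar z)^2}=0,\tag{2.2}$$

$$R_{\mu\nu}=2P_{(\mu}\bar P_{\nu)}+\sum_\pm\mathrm{Re}\,\mathcal N_\pm\big(F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F^2\big)_\pm-g^2\Big(1+\frac{2}{1-|z|^2}\Big)g_{\mu\nu}.\tag{2.3}$$

## III. Shear-free dyonic solutions

### A. General solution

#### 1. The space of rays

Take a 3-manifold with a coframe $(\lambda,\mu,\bar\mu)$, where $\lambda$ is real and locally $\mu\propto d\zeta$ for a complex function $\zeta$. Write $h=2\mu\bar\mu$. The equations

$$d\mu=\mathcal C\wedge\mu,\qquad d\lambda=\mathrm{Re}\,\mathcal C\wedge\lambda+2i\Sigma\,\mu\wedge\bar\mu\tag{3.1}$$

uniquely determine a complex connection $\mathcal C$ and a real function $\Sigma$, the twist.

A quantity has weight $(w,s)$ if $F\to\Omega^we^{is\beta}F$ under $\lambda\to\Omega^{-1}\lambda$, $\mu\to\Omega^{-1}e^{-i\beta}\mu$. Its covariant derivatives are defined by

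$$DF=dF+\tfrac12\big[(w+s)\mathcal C+(w-s)\bar{\mathcal C}\big]F=\eth F\,\mu+\bar\eth F\,\bar\mu+\dot F\,\lambda .$$

Thus $\eth$, $\bar\eth$ and the dot shift weights by $(1,1)$, $(1,-1)$ and $(1,0)$. We set $\nabla^2=\eth\bar\eth+\bar\eth\eth$.

Differentiating (3.1) gives

$$d\mathcal C=-\bar\kappa\,\mu\wedge\bar\mu+\bar\nu\,\lambda\wedge\mu,\qquad \kappa=K-2i\dot\Sigma,\qquad\dot\kappa=\eth\nu,\tag{3.2}$$

with $K$ real. For stationary or non-twisting data, $K$ is the Gaussian curvature of $h$. The commutators are

$$[\eth,\bar\eth]F=-2i\Sigma\dot F-(2iw\dot\Sigma+sK)F,\qquad(\bar\eth F)^{\cdot}-\bar\eth\dot F=\tfrac12(w-s)\nu F.\tag{3.3}$$

The remaining data are:

- complex functions $q$ and $\mathcal M=m+in$, of weights $(1,0)$ and $(3,0)$;
- gauge connections $\mathfrak a_\pm$, with curvatures $\mathfrak f_\pm$;
- complex adjoint fields $c_\pm$ and $e_\pm$, of weights $(2,0)$ and $(2,1)$, such that

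$$\mathfrak f_\pm=\mathrm{Re}\,\big(ic_\pm\,\mu\wedge\bar\mu+2e_\pm\,\lambda\wedge\mu\big).\tag{3.4}$$

On adjoint fields, $D$ includes $\mathfrak a_\pm$.

#### 2. Metric

Introduce a radial coordinate $r$ of weight $(1,0)$, so that $Dr=dr+r\,\mathrm{Re}\,\mathcal C$. The metric is

$$ds^2=Wh-2\lambda\,\big(Dr-i\eth\Sigma\,\mu+i\bar\eth\Sigma\,\bar\mu+H\lambda\big),\tag{3.5}$$

where

$$\xi=r+i\Sigma,\qquad W=|\xi|^2-|q|^2,\qquad 2H=K+4g^2\Sigma^2+g^2W+\frac{\Pi}{W},$$

$$\Pi=E-\mathcal M\bar\xi-\bar{\mathcal M}\xi,\qquad E=\tfrac12\big(|c_+|^2+|c_-|^2\big).\tag{3.6}$$

The vector $\partial_r$ is null, geodesic and shear-free.

#### 3. Matter

The scalar and the gauge fields are

$$z=\frac q\xi,\qquad A_\pm=\mathfrak a_\pm+\frac{\mathrm{Im}\,[c_\pm(\bar\xi\pm\bar q)]}{W}\,\lambda.\tag{3.7}$$

We choose the orientation for which $\lambda\wedge\mu$ is self-dual.

#### 4. Reduced equations

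Our first result is the following. *The fields (3.5)–(3.7) solve all the equations of the theory (2.1) in the region $W>0$, provided that*

$$\bar\eth q=0,\qquad\bar\eth c_\pm=\mp2iq\,\bar e_\pm,\qquad\dot c_\pm=2i\bar\eth e_\pm,\tag{3.8}$$

$$4q\mathcal M=c_+^2-c_-^2,\qquad\bar\eth\mathcal M=-i(c_+\bar e_++c_-\bar e_-),\tag{3.9}$$

$$n=\Sigma(K+4g^2\Sigma^2)+\tfrac12\nabla^2\Sigma-\mathrm{Im}(\bar q\dot q),\tag{3.10}$$

$$\begin{aligned}\dot m={}&\tfrac14\nabla^2\big(K+6g^2\Sigma^2-g^2|q|^2\big)+\mathrm{Im}(\nu\,\eth\Sigma)-3\Sigma\ddot\Sigma-2\dot\Sigma^2\\&+\mathrm{Re}(\bar q\ddot q)+g^2\Sigma\,\mathrm{Im}(\bar q\dot q)-|e_+|^2-|e_-|^2.\end{aligned}\tag{3.11}$$

The proof is in Appendix A. Where $q\neq0$, the first equation in (3.9) defines $\mathcal M$, and the second follows from (3.8).

### B. Special cases

#### 1. Rotating dyonic black holes

Take $q$ and abelian $c_\pm$ constant, $e_\pm=0$, and

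$$h=\frac{d\Sigma^2}{\mathcal U}+\mathcal U\,d\psi^2,\qquad\lambda=du+\Sigma^2d\psi,\qquad\mathcal U=k_0+2n\Sigma-\epsilon\Sigma^2+g^2\Sigma^4 .$$

Then $K=\epsilon-6g^2\Sigma^2$ and $\nabla^2\Sigma=d\,\mathcal U/d\Sigma$, so (3.10) and (3.11) hold. Define

$$R=k_0+E-2mr+\epsilon(r^2-|q|^2)+g^2(r^2-|q|^2)^2,$$

and change coordinates by $dt=du+(r^2-|q|^2)dr/R$ and $d\tilde\psi=d\psi+dr/R$. The metric becomes

$$ds^2=-\frac RW(dt+\Sigma^2d\tilde\psi)^2+\frac{\mathcal U}W\big(dt-(r^2-|q|^2)d\tilde\psi\big)^2+W\Big(\frac{dr^2}R+\frac{d\Sigma^2}{\mathcal U}\Big).$$

This is the rotating solution of [1], including NUT charge. In the notation used there,

$$q=\Delta_{\Delta r}+i\Delta_{\Delta u},\qquad c_+=P^1+iQ_1,\qquad c_-=P^2+iQ_2,\qquad\mathcal M=M+iN.$$

The black holes have $n=0$ and $m>0$. After a scaling, they have $k_0=a^2$ and $\epsilon=1+g^2a^2$, with $|ga|<1$. Setting $\Sigma=a\cos\theta$ and shifting $u$ gives smooth data on $\mathbb R\times S^2$:

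$$\lambda=du+L_a,\qquad L_a=\frac{a\sin^2\theta\,d\phi}{1-g^2a^2},\qquad h=\frac{d\theta^2}{\Theta}+\frac{\Theta\sin^2\theta\,d\phi^2}{(1-g^2a^2)^2},\tag{3.12}$$

where $\Theta=1-g^2a^2\cos^2\theta$.

#### 2. Stationary solutions with holomorphic functions

For stationary abelian data, (3.8) is solved by

$$q=q(\zeta),\qquad e_\pm\mu=d\varepsilon_\pm(\zeta),\qquad c_\pm=b_\pm(\zeta)\mp2iq\,\bar\varepsilon_\pm .$$

Since $\nabla^2|\varepsilon_\pm|^2=2|e_\pm|^2$, equation (3.11) integrates to

$$K=\mathrm{Re}\,f(\zeta)+2|\varepsilon_+|^2+2|\varepsilon_-|^2+g^2|q|^2-6g^2\Sigma^2 .$$

Together with (3.10), this is a semilinear elliptic system for $\Sigma$ and the conformal factor of $h$. By the Cauchy–Kovalevskaya theorem, it has local solutions for any six holomorphic functions $q\ne0$, $b_\pm$, $\varepsilon_\pm$ and $f$.

#### 3. Non-abelian solutions

Take $\lambda=du$, $q$ a positive constant, $A_-=0$, and $c_+=B$ real. Then $B$ is the magnetic field of $\mathfrak a_+$ on a surface with metric $h(u)$. For abelian fields and $g=0$, the equations reduce to those of [9].

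In the non-abelian theory, they hold for every solution of the Ricci Yang–Mills flow [14],

$$2q\,\partial_u\mathfrak a_+=*DB,\qquad 2q\,\partial_uh=\Big(-2K+\frac{B^2}{2q^2}\Big)h.\tag{3.13}$$

The first equation gives (3.8), and (3.10) is trivial. The second says that $\dot q=-K/2+B^2/8q^2$. Using $\dot K=-\nabla^2\dot q/q$ and $\dot B=\nabla^2B/2q$, we obtain

$$q\ddot q+\tfrac14\nabla^2K=\frac{2B\nabla^2B+|DB|^2}{8q^2}-\frac{m\dot q}{q}=\dot m+|e_+|^2,$$

which is (3.11). Any initial metric and SU(2) connection on a closed surface therefore gives a solution for some interval of $u$. This is a charged, non-abelian counterpart of the construction in [10].

## IV. Time-dependent rotating black holes

Fix a black hole (3.12) with $q=q_0\neq0$, and an integer $k\ge2$. Our second result is the following.

*For every sufficiently large $\gamma$ outside a discrete set, and every $N$, there is an $N$-parameter family of distinct abelian solutions of (3.8)–(3.11) on $[0,\infty)\times S^2$. They differ from the black hole data by $O(e^{-\gamma u})$ in $C^k$. At most four of the parameters are redundant. If the black hole has a non-degenerate horizon at $r_+>|q_0|$, then for large $\gamma$ the spacetimes have $C^k$ extensions across the future horizon.*

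### A. Evolution system

Let $h_0$ be a round metric conformal to the metric $h$ in (3.12), with the same axial symmetry. Denote its rotation generators by $J_i$ and its Laplacian by $\Delta_0=J_iJ_i$. We look for data of the form

$$\lambda=du+L,\qquad h=e^{2\sigma}h_0,\qquad q=q_0e^{i\alpha},$$

where $L$ is a $u$-dependent 1-form on $S^2$. The vector fields $X_i=J_i-L_i\partial_u$, with $L_i=L(J_i)$, span $\ker\lambda$.

From (3.1), $\mathrm{Re}\,\mathcal C=(\partial_u\sigma)\lambda-\partial_uL$. Hence $\bar\eth q=0$ becomes $\partial_uL=*\hat d\alpha$, where $\hat d\alpha(J_i)=X_i\alpha$. Setting $p=\dot q/q$, we also have $\eth q=2iq\,\eth\alpha$ and $\nu=-2\bar\eth p$.

The commutators (3.3) imply

$$(\nabla^2\Sigma)^{\cdot}=\nabla^2\dot\Sigma+\Sigma\dot K+2\,\mathrm{Re}(\nu\eth\Sigma),\qquad\nabla^2|q|^2=2|\eth q|^2-4\Sigma\,\mathrm{Im}(\bar q\dot q).$$

With these, (3.11) and the dot derivative of (3.10) are the real and imaginary parts of

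$$\dot{\bar{\mathcal M}}=\tfrac12\eth\big[\bar\eth(\kappa+6g^2\Sigma^2)-2i\Sigma\nu\big]+\bar q\ddot q-\tfrac12g^2|\eth q|^2+2g^2\Sigma\,\mathrm{Im}(\bar q\dot q)-|e_+|^2-|e_-|^2.\tag{4.1}$$

We eliminate $e_\pm$ and $\mathcal M$ using (3.8) and (3.9). We also eliminate $\nabla^2\Sigma$ from the real part of (4.1) using (3.10). Equations (3.2), (4.1) and (3.8) then read

$$\eth\bar\eth p=-\tfrac12\dot\kappa,\qquad\eth\bar\eth\kappa=2i\Sigma\dot\kappa-2|q|^2\dot p+2\dot{\bar{\mathcal M}}+\dots,\qquad\eth\bar\eth c_\pm=\pm q\,\dot{\bar c}_\pm+\dots.\tag{4.2}$$

The omitted terms are algebraic, or bilinear in first $X$-derivatives.

For $F=q^w\hat F$ of weight $(w,0)$, we have

$$q^{-w}\eth\bar\eth F=\tfrac12e^{-2\sigma}(\mathcal D_L-\upsilon\,\partial_u)\hat F-i\Sigma\,\partial_u\hat F+2iw\,\eth\alpha\,\bar\eth\hat F,$$

where $\upsilon=X_iL_i$ and

$$\mathcal D_L=\Delta_0-2L_iJ_i\partial_u+L_iL_i\partial_u^2=X_iX_i+\upsilon\,\partial_u .$$

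We now regard

$$U=(\kappa/q^2,\ p/q,\ c_\pm/q^2)\in\mathbb R^8,\qquad y=(\sigma,\alpha,\Sigma,X_i\alpha,X_i\Sigma,L,\upsilon)$$

as independent unknowns. The components of $y$ obey

$$\partial_u(\sigma+i\alpha)=p,\qquad\partial_u\Sigma=-\Sigma\,\mathrm{Re}\,p-\tfrac12\mathrm{Im}\,\kappa,\qquad\partial_uL=*\hat d\alpha,$$

$$\partial_u\upsilon=2e^{2\sigma}\Sigma\,\mathrm{Im}\,p-|\partial_uL|^2,\qquad\partial_u(X_iv)=X_i\partial_uv-(\partial_uL_i)\,\partial_uv\quad(v=\alpha,\Sigma).$$

Altogether, we have a closed system with smooth coefficients,

$$(\mathcal D_L-\upsilon\,\partial_u)U=2e^{2\sigma}\mathsf M\,\partial_uU+\mathsf F(U,XU,y),\qquad\partial_uy=\mathsf f(U,XU,y).\tag{4.3}$$

The matrix $\mathsf M$ is block triangular. Up to similarity, its diagonal blocks on $(\kappa,p)$ and on $(c_\pm,\bar c_\pm)$ are

$$\begin{pmatrix}3i\Sigma&-2|q|^2\\-\frac12&i\Sigma\end{pmatrix},\qquad\begin{pmatrix}i\Sigma&\pm q\\\pm\bar q&-i\Sigma\end{pmatrix},$$

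together with the complex conjugate of the first. Its eigenvalues are therefore

$$\pm r_0,\qquad2i\Sigma\pm r_0,\qquad-2i\Sigma\pm r_0,\qquad r_0=\sqrt{|q|^2-\Sigma^2}.\tag{4.4}$$

At $\Sigma=0$, half of the equations are forward heat equations and half are backward heat equations. Unlike the vacuum Robinson–Trautman equation, (4.3) cannot be treated as an initial value problem.

For large $\gamma$, a solution of (4.3) that approaches the black hole as $O(e^{-\gamma u})$, with enough derivatives, solves the original equations. The reason is that a homogeneous linear ordinary differential equation with coefficients of norm less than $\gamma/2$ has no nonzero $O(e^{-\gamma u})$ solution. We apply this fact three times.

1. It applies to the differences between the variables $X_iv$ and the actual derivatives of $v$. These vanish, so $\bar\eth q=0$.
2. It then applies jointly to the differences between $(\kappa,\Sigma,\upsilon)$ and their values computed from $(\lambda,h)$. The latter satisfy the same three evolution equations as identities.
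3. Finally, the imaginary part of (4.1) says that the difference of the two sides of (3.10) has zero dot derivative. Hence (3.10) holds, and the real part gives (3.11).

The last equation of (3.8) makes the 2-forms (3.4) closed, so the potentials $\mathfrak a_\pm$ exist in patches.

### B. Construction

From now on, $Z=(U,y)$ denotes the deviation from the black hole. Let $\|F\|_l$ be the $H^l(\mathbb R\times S^2)$ norm of $e^{\gamma u}F$, with $l\ge k+10$, and let $|Z|_l=\|U\|_{l+1}+\|y\|_l$.

Linearize (4.3) about the black hole, but keep $L$ general in $\mathcal D_L$. For large $\gamma$, the equation for $y$ can be integrated from $u=\infty$. This leaves the operator

$$\mathsf L_LU=\mathcal D_LU-2e^{2\sigma_a}\mathsf M_a\partial_uU-\mathsf B(U,X^aU),\tag{4.5}$$

where the label $a$ marks black hole values. The linear operator $\mathsf B$ is bounded in each weighted norm, commutes with translations of $u$, and involves only present and later times.

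In Appendix B we prove the following, for large $\gamma$ outside a discrete set and $L-L_a$ small in $H^l$. The equation $\mathsf L_LU=S$ has a unique solution, and

$$\|U\|_{j+1}\le C\|S\|_j,\qquad0\le j\le l,\tag{4.6}$$

with $C$ independent of $L$.

Choose a cutoff $\eta(u)$ equal to 0 for $u\le-1$ and to 1 for $u\ge0$. Choose also a small source $S$ supported in $u\le0$. Given $Z$, define $\tilde Z$ by solving the linear system with $L=L_a+\eta\,\delta L$, where $\delta L$ is the $L$ component of $Z$. Its sources are $S$ and the nonlinear remainders of (4.3), evaluated on $\eta Z$.

These remainders are smooth functions of $U$, its first derivatives and $y$, and they vanish to second order. Since $H^l$ is an algebra, (4.6) gives

$$|\tilde Z|_l\le C\big(\|S\|_l+|Z|_l^2\big).$$

For two inputs in the ball $|Z|_l\le\varepsilon$, the difference of the operators contributes $(\mathcal D_{L_1}-\mathcal D_{L_2})\tilde U_2$. The norm $\|\cdot\|_0$ of this term is at most $C\varepsilon|Z_1-Z_2|_0$. Therefore

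$$|\tilde Z_1-\tilde Z_2|_0\le C\varepsilon\,|Z_1-Z_2|_0 .$$

For small $\varepsilon$ and $S$, the map preserves the ball and contracts the norm $|\cdot|_0$, in which the ball is complete. Its fixed point solves (4.3) on $u\ge0$. Sobolev embedding gives the stated decay.

### C. Number of solutions

We must still show that the sources produce many different solutions on $u\geq0$. Let $\mathcal K$ be the space of solutions of $\mathsf L_{L_a}U=0$ on $u>0$ with $\|U\|_{l+2}$ finite. We claim that $\mathcal K$ is infinite-dimensional.

For $a=0$, consider $e^{\omega u}$ times a spherical harmonic of degree $j$. The operator acts on it as the matrix $-j(j+1)-2\omega\mathsf M_a+O(1)$. Since $|q_0|$ is an eigenvalue of $\mathsf M_a$, Rouché's theorem gives a solution with $\omega\sim-j(j+1)/(2|q_0|)$ for each large $j$.

For $a\ne0$, suppose that $\mathcal K$ is finite-dimensional. Given $U$ on $u>0$, extend $\mathsf L_{L_a}U$ to all $u$ and apply (4.6). This bounds the distance from $U$ to $\mathcal K$, and hence gives

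$$\|U\|_{l+2}\le C\big(\|\mathsf L_{L_a}U\|_{l+1}+\|U\|_0\big)\qquad\text{on }u>0.\tag{4.7}$$

Choose a real function $\beta(\theta)$ with $|d\beta|=|L_a|$. Then $i\,d\beta+L_a$ is null, because $L_a\propto d\phi$. For large $\tau$, consider

$$U_\tau=(V_0+uV_1)\,e^{\tau(i\beta-u)},$$

where $V_0\ne0$ is a smooth $\mathbb C^8$-valued function on $S^2$ supported away from the poles.

The terms of order $\tau^2$ in $\mathsf L_{L_a}U_\tau$ cancel. At $u=0$, the term of order $\tau$ involves $V_1$ only through $-2|L_a|^2V_1$, and we choose $V_1$ to cancel it. The integral terms in $\mathsf B$ gain a factor $1/\tau$. What remains is $O(1+\tau u)e^{-\tau u}$, and each derivative costs one factor of $\tau$.

The right side of (4.7) is thus $O(\tau^{l+1/2})$, while the left side grows as $\tau^{l+3/2}$. This contradiction proves the claim.

Now take $N$ independent elements of $\mathcal K$, and extend them to functions $U_j$ supported in $u\ge-1$. Let $Z_j$ be the corresponding linearized solutions, and use the source $S=\sum_jt_j\mathsf L_{L_a}U_j$. The difference estimate of Section IV B gives

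$$\Big|Z(t)-Z(t')-\sum_j(t_j-t'_j)Z_j\Big|_0\le C\varepsilon\,|t-t'| .$$

Hence $t\mapsto Z(t)|_{u\ge0}$ is injective near $t=0$.

These solutions are not coordinate transformations of one another, apart from a finite-dimensional redundancy. At least one gauge field is non-null, and $\partial_r$ is one of its two principal null directions. Given that direction, the relation $z=q/(r+i\Sigma)$ with $|q|=|q_0|$ fixes $r$, and hence $\lambda$. The connection form $\Gamma_0$ of Appendix A fixes the direction of $\mu$.

The remaining freedom consists of conformal maps of $S^2$ and angle-dependent shifts of $u$. These must preserve the limit (3.12), so they form a group of dimension at most four.

### D. Horizon and boundary

The fields are regular for $u\ge0$ and $r>|q_0|$, since $W>0$ there. The sections are smooth spheres, so there are no conical singularities or Misner strings. The electromagnetic charges are conserved, and equal those of the final black hole.

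Suppose that the largest root $r_+>|q_0|$ of $R$ is simple. Let $\kappa_H$ and $\Omega_H$ be the surface gravity and angular velocity. The stationary black hole has a Kruskal extension [15], with coordinates

$$x^-=-e^{-\kappa_Hu},\qquad x^+=(r-r_+)e^{\kappa_Hu},\qquad\theta,\qquad\phi-\Omega_Hu .$$

In these coordinates our fields differ from the stationary ones by $O(|x^-|^{\gamma/\kappa_H-2})$. Each derivative lowers the exponent by at most one.

For $\gamma>(k+2)\kappa_H$, we may therefore extend the difference by zero to $x^-\ge0$. The result is a $C^k$ solution whose future horizon and interior are those of the black hole of [1].

For $g\ne0$, the conformal boundary metric $-g^2\lambda^2+h$ and the boundary values of the matter fields generally depend on time. The same happens for Robinson–Trautman metrics in AdS. The construction also applies when $g=0$.

## V. Conclusion

We have embedded the rotating dyonic black holes of [1] in an infinite-dimensional class of solutions of maximal gauged supergravity. Each black hole with non-constant scalars is the endpoint of time-dependent members of this class, at any rotation. The radial dependence of these solutions is explicit. Their dependence on time and angles is given by a convergent iteration, for small deviations and $u\ge0$.

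The scalar field is essential to the existence proof. At $q=0$, some eigenvalues (4.4) become odd multiples of $i\Sigma$, which are the values at which the estimate of Appendix B fails.

We have not addressed solutions with four independent abelian gauge fields, or with a fixed boundary metric. It would also be interesting to know whether the non-abelian sector contains regular stationary black holes.

## Appendix A: Verification of the field equations

### 1. Notation

Write (3.5) as $2\theta^1\theta^2-2\theta^3\theta^4$, with $\theta^1=\bar\theta^2=\sqrt W\mu$ and $\theta^3=\lambda$. A prime denotes $\partial_r$, while $\eth$ and the dot act at fixed $r$. The frame dual to $(\mu,\bar\mu,\lambda,\theta^4)$ is $(\delta,\bar\delta,\Delta,\partial_r)$, where

$$\delta F=\eth F+i(\eth\Sigma)F',\qquad\Delta F=\dot F-HF' .$$

In particular, $\bar\delta\xi=\bar\delta z=0$. From (3.2) and (3.3),

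$$D\theta^4=2iT\mu\wedge\bar\mu+\lambda\wedge(\bar Y\mu+Y\bar\mu)+H'\theta^4\wedge\lambda,$$

$$T=\Sigma H-r\dot\Sigma+\tfrac12\nabla^2\Sigma,\qquad Y=\tfrac12\xi\nu+\bar\delta\Delta\xi .$$

Differentiating (3.6) and using (3.10) gives two identities:

$$WH'+2i\Sigma H=i\,\mathrm{Im}(\bar q\dot q)-\tfrac i2\nabla^2\Sigma+g^2W\xi+\Xi,\tag{A1}$$

$$K-2(rH)'+\frac\Sigma W\big(4\Sigma H+\nabla^2\Sigma-2\,\mathrm{Im}(\bar q\dot q)\big)=\frac{EW+2|q|^2\Pi}{W^2}-g^2(W+2|\xi|^2),\tag{A2}$$

where $\Xi=(\mathcal M\bar\xi^2-E\bar\xi+|q|^2\bar{\mathcal M})/W$.

### 2. Gauge fields

We treat $A_+=\mathfrak a+\Phi\lambda$. The other field follows by $q\to-q$. Define real quantities $B$, $\tilde B$, $\tilde{\mathfrak f}$ and $\Psi$ by

$$c=B-i\tilde B,\qquad\mathfrak f-i\tilde{\mathfrak f}=ic\,\mu\wedge\bar\mu+2e\,\lambda\wedge\mu,\qquad\Psi+i\mathcal N\Phi=\frac c{\xi+q}.$$

The last relation reproduces the $\Phi$ of (3.7), since $\mathcal N=(\xi-q)/(\xi+q)$.

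We claim that $G=\tilde{\mathfrak f}+D(\Psi\lambda)$. With $b=B+2\Sigma\Phi$ and $\tilde b=\tilde B+2\Sigma\Psi$, self-duality of $G+i\mathcal NF$ amounts to

$$\bar\delta(\Psi+i\mathcal N\Phi)=i(\mathcal N-1)\bar e,\qquad\Psi'+i\mathcal N\Phi'=\frac{i(\tilde b+i\mathcal Nb)}{W}.$$

The first condition is $\bar\eth c=-2iq\bar e$. Both sides of the second equal $-C_+/[W(\xi+q)]$, where

$$C_\pm=c_\pm\bar\xi\mp q\bar c_\pm .$$

The last equation of (3.8) gives $D\tilde{\mathfrak f}=0$. Thus

$$D_AG=i\big([B,\Psi]+[\Phi,\tilde B]+2\Sigma[\Phi,\Psi]\big)\,\lambda\wedge\mu\wedge\bar\mu .$$

The radial derivative of the expression in parentheses is $[b,\Psi']+[\Phi',\tilde b]$. By the second duality condition, this equals $\mathrm{Im}\,\mathcal N\,([b,\Phi']+[\Phi',b])=0$. The expression is rational in $r$ and vanishes at infinity, so $D_AG=0$.

The duality conditions also give $b-iW\Phi'=C_\pm(\bar\xi\pm\bar q)/W$. Hence $(F_\pm^{\rm s})^2=C_\pm^2(\bar\xi\pm\bar q)^2/W^4$, and each gauge field contributes $|C_\pm|^2/(2W^3)$ to the $12$ component of (2.3). By (3.9),

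$$C_+^2-C_-^2=4qW\Xi,\qquad|C_+|^2+|C_-|^2=2EW+4|q|^2\Pi.\tag{A3}$$

### 3. Scalar field

For a function $F$,

$$W\Box F=(\delta\bar\delta+\bar\delta\delta)F-(WF')^{\cdot}-(W\dot F)'+(2HWF')' .$$

Since $\bar\delta z=0$, the identity $d^2z=0$ gives $\bar\delta\delta z=2iTz'+2i\Sigma\Delta z$. Also $(\partial z)^2=-2z'\Delta z$. Substituting $z=q/\xi$, we find

$$W\xi^2\Big(\Box z+\frac{2\bar z(\partial z)^2}{1-|z|^2}\Big)=-2q\Big(WH'+2i\Sigma H-i\,\mathrm{Im}(\bar q\dot q)+\tfrac i2\nabla^2\Sigma\Big).$$

By (A3), the other terms of (2.2), multiplied by $W\xi^2$, equal $2q(g^2W\xi+\Xi)$. The sum vanishes by (A1).

### 4. Einstein equations

Set $\ell=\frac12\ln W$ and

$$\varrho=\ell'-\frac{i\Sigma}W=\frac1{\xi-q\bar z},\qquad\vartheta=\Delta\ell-\frac{iT}W .$$

The structure equations

$$\begin{aligned}d\theta^1&=(\Gamma_1-\bar\Gamma_1)\wedge\theta^1+\Gamma_0\wedge\theta^4+\bar\Gamma_2\wedge\theta^3,\\ d\theta^3&=(\Gamma_1+\bar\Gamma_1)\wedge\theta^3+\Gamma_0\wedge\theta^2+\bar\Gamma_0\wedge\theta^1,\\ d\theta^4&=-(\Gamma_1+\bar\Gamma_1)\wedge\theta^4+\Gamma_2\wedge\theta^1+\bar\Gamma_2\wedge\theta^2\end{aligned}$$

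are solved by

$$\Gamma_0=-\varrho\,\theta^1,\qquad2\Gamma_1=\mathcal C+D\ell-2\delta\ell\,\mu-\varrho\,\theta^4+(H'-\vartheta)\lambda,\qquad\Gamma_2=-\bar\vartheta\,\theta^2+\frac{\bar Y\lambda}{\sqrt W}.$$

The curvature forms are $\Omega_1=d\Gamma_1-\Gamma_0\wedge\Gamma_2$, $\ \Omega_2=d\Gamma_2+2\Gamma_1\wedge\Gamma_2$, and

$$\Omega_0=d\Gamma_0-2\Gamma_1\wedge\Gamma_0=-\big[(\varrho'+\varrho^2)\theta^4+\bar\delta\varrho\,\bar\mu+(\Delta\varrho+\varrho\vartheta-\varrho H')\lambda\big]\wedge\theta^1 .$$

**Components 22, 44 and 42.** From $\Omega_0$,

$$R_{22}=0,\qquad R_{44}=-2\,\mathrm{Re}(\varrho'+\varrho^2)=\frac{2|z'|^2}{(1-|z|^2)^2},\qquad R(\partial_r,\bar\delta)=-\bar\delta\varrho=\frac{z'\,\bar\delta\bar z}{(1-|z|^2)^2}.$$

These agree with (2.3). The gauge fields do not contribute, because $F_{41}=0$.

**Component 12.** We have $R_{12}=-2\,\mathrm{Re}[(\Omega_1)_{12}+(\Omega_0)_{31}]$, which gives

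$$WR_{12}=K-2\,\mathrm{Re}\,\bar\delta\delta\ell+\frac{4\Sigma T}{W}-2(rH)' .$$

Write $2\ell=\ln\xi+\ln\bar\xi+\ln(1-|z|^2)$. Using $\bar\delta\delta\xi=i\nabla^2\Sigma-4\Sigma\dot\Sigma$ and the expression above for $\bar\delta\delta z$, we find

$$2\,\mathrm{Re}\,\bar\delta\delta\ell=-|P(\delta)|^2+\frac\Sigma W\big(\nabla^2\Sigma-4r\dot\Sigma+2\,\mathrm{Im}(\bar q\dot q)\big).$$

With (A3), this component of (2.3) becomes exactly (A2).

**Bianchi identity.** For the remaining components we use the standard Bondi–Sachs argument. Let $\mathcal E_{\mu\nu}$ be the difference of the two sides of (2.3). Its trace reverse is conserved, since the matter equations hold.

The radial component of the conservation law gives $(\varrho+\bar\varrho)\mathcal E_{34}=0$, so $\mathcal E_{34}=0$. The other components give, in turn,

$$[W\mathcal E(\Delta,\bar\delta)]'=2i\Sigma\,\mathcal E(\Delta,\bar\delta),\qquad[W\mathcal E(\Delta,\Delta)]'=0,$$

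where the second assumes $\mathcal E(\Delta,\bar\delta)=0$. Both components are rational in $r$. It therefore suffices to show that their $r^{-2}$ coefficients at infinity vanish.

**Component 32.** We have

$$R(\Delta,\bar\delta)=-2\Omega_1(\Delta,\bar\delta)=\bar\delta(H'-\vartheta)+\varrho Y-\tfrac12\nu .$$

By (A1), $H'-\vartheta=-\varrho\Delta\xi+\varrho\bar z\dot q+\Xi/W+g^2\xi$. Since $\bar\eth\dot q=-\nu q/2$, the terms in $\nu$ cancel, leaving

$$R(\Delta,\bar\delta)=P(\Delta)\bar P(\bar\delta)+\bar\delta(\Xi/W).$$

The last term is $\bar\eth\mathcal M/r^2+O(r^{-3})$. The gauge field contribution to (2.3) is $-i(c_+\bar e_++c_-\bar e_-)/r^2+O(r^{-3})$. These agree by (3.9).

**Component 33.** We have

$$R_{33}=-2\,\mathrm{Re}(\Omega_2)_{23}=-2\,\mathrm{Re}\big(\delta Y/W+\Delta\vartheta+\vartheta^2+H'\vartheta\big).$$

Substituting $\vartheta$ and $P(\Delta)=\varrho(\dot q-z\Delta\xi)$, the terms quadratic in $H$ cancel:

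$$\begin{aligned}\tfrac12W\big(R_{33}-2|P(\Delta)|^2\big)={}&-\mathrm{Re}\,\delta Y-\tfrac12\ddot W+r\dot H-\tfrac12H'\dot W\\&+\frac{\Sigma H}{W}\big(\nabla^2\Sigma-4r\dot\Sigma+2\,\mathrm{Im}(\bar q\dot q)\big)\\&+\frac1W\Big[\tfrac14\dot W^2+\big(\tfrac12\nabla^2\Sigma-r\dot\Sigma\big)^2-|\xi\dot q-i\dot\Sigma q|^2\Big].\end{aligned}$$

Here $\delta Y=i\nu\eth\Sigma+\frac12\xi\dot\kappa+i\eth\bar\eth\dot\Sigma-\delta\bar\delta H$. The $r^0$ coefficient of $-\mathrm{Re}\,\delta Y$ is

$$\mathrm{Im}(\nu\eth\Sigma)-2\Sigma\ddot\Sigma-2\dot\Sigma^2+g^2|\eth\Sigma|^2+\tfrac14\nabla^2\big(K+5g^2\Sigma^2-g^2|q|^2\big).$$

The $r^0$ coefficient of the other terms is

$$-\dot m-\Sigma\ddot\Sigma+\mathrm{Re}(\bar q\ddot q)+\tfrac12g^2\Sigma\big(\nabla^2\Sigma+2\,\mathrm{Im}(\bar q\dot q)\big).$$

The sum must equal the gauge field contribution, which is $|e_+|^2+|e_-|^2$. Since $\nabla^2\Sigma^2=2\Sigma\nabla^2\Sigma+4|\eth\Sigma|^2$, this is (3.11). The verification is complete.

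## Appendix B: The linear estimate

We use one result of Folland and Stein [16]. Let $Y_1,Y_2,\mathsf T$ be left-invariant vector fields on the Heisenberg group, with $[Y_1,Y_2]=-2\Sigma\mathsf T$ for a constant $\Sigma\neq0$. Suppose that $\mathsf m$ is not an odd multiple of $i\Sigma$. Then, for compactly supported $F$, the $L^2$ norms of $Y_jY_kF$ and $\mathsf TF$ are bounded by a constant times those of $F$ and of

$$\big[\tfrac12(Y_1^2+Y_2^2)-\mathsf m\mathsf T\big]F .$$

### 1. Local estimate

We first show that

$$\|U\|_1+\|\mathcal D_LU\|_0\le C\big(\|\mathsf L_LU\|_0+\|U\|_0\big).\tag{B1}$$

Integration by parts gives $\|XU\|_0^2\le\|X_iX_iU\|_0\|U\|_0+C\|XU\|_0\|U\|_0$. Terms bounded by $\|XU\|_0+\|U\|_0$ are therefore of lower order. They include $\mathsf B$, the terms produced by the weight $e^{\gamma u}$, and commutators with a partition of unity. The term $\upsilon\,\partial_uU$ has a small coefficient, since $\upsilon$ vanishes on the black hole.

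We may thus work in a small neighbourhood, freeze $\sigma_a$ and $\mathsf M_a$, and put $\mathsf M_a$ in triangular form. It suffices to bound $\partial_uF$ in terms of

$$\big(\tfrac12e^{-2\sigma_a}X_iX_i-\mathsf m\,\partial_u\big)F$$

for each eigenvalue $\mathsf m$ in (4.4). There are two cases.

- **$|\Sigma|<|q_0|$.** Here $\mathrm{Re}\,\mathsf m\ne0$. Take the real part of the inner product with $\partial_uF$. Since $[X_i,\partial_u]$ is a bounded multiple of $\partial_u$, the second-order term contributes only $O(\|XF\|\,\|\partial_uF\|)$. The bound follows.

- **$|\Sigma|\ge|q_0|$.** Here $\ker\lambda$ is a contact distribution. Since $q_0\neq0$, we have $|r_0|<|\Sigma|$, so $\mathsf m/(i\Sigma)$ lies in $(-3,-1)$, $(-1,1)$ or $(1,3)$. In Darboux coordinates on a small neighbourhood, the operator is a small perturbation of the Folland–Stein operator, up to lower-order terms. By Moser's construction, these coordinates can be chosen to vary continuously with $L$. The bound is therefore uniform in $L$.

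The equation then bounds $\mathcal D_LU$. Since $X_i$ and $\partial_u$ span the tangent space, (B1) follows. The constants are uniform in $u$, because the black hole is stationary.

### 2. Choice of weight

For $L=L_a$, a Fourier transform in $u$ gives operators $\mathsf L(\omega)$ on $S^2$, with $\mathrm{Re}\,\omega=-\gamma$. Each equals $\Delta_0$ plus lower-order terms, so it is Fredholm of index zero. The family is holomorphic in a left half-plane.

Estimate (B1) implies $|\omega|\,\|F\|\le C(\|\mathsf L(\omega)F\|+\|F\|)$, locally uniformly in $\gamma$. Hence $\mathsf L(\omega)$ is invertible for large $|\mathrm{Im}\,\omega|$. By the analytic Fredholm theorem, it fails to be invertible at only finitely many points in each vertical strip. We choose $\gamma$ so that the line $\mathrm{Re}\,\omega=-\gamma$ avoids these points.

Splitting the frequencies at $|\mathrm{Im}\,\omega|=\rho$ gives

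$$\|U\|_0\le\rho^{-1}\|U\|_1+C_\rho\|\mathsf L_{L_a}U\|_{-1}.$$

If $L-L_a$ has size $\varepsilon$, then $\|(\mathsf L_L-\mathsf L_{L_a})U\|_{-1}\le C\varepsilon\|U\|_1$. Taking $\rho$ large and then $\varepsilon$ small removes the last term of (B1). This proves (4.6) for $j=0$, and also uniqueness.

### 3. Higher derivatives and existence

For any vector field $V$, the commutator $[V,X_iX_i]$ equals $2[V,X_i]X_i$ plus a first-order operator. By the Sobolev product estimates, commuting $j\le l$ derivatives with $\mathsf L_L$ therefore produces terms bounded by $C(\|XU\|_j+\|U\|_j)$. These are absorbed by the integration by parts above, and by interpolating $\|U\|_j$ between $\|U\|_{j+1}$ and $\|U\|_0$. This proves (4.6) as an a priori estimate.

The adjoint of $\mathsf L_L$ has the same form, with the signs of the eigenvalues (4.4) reversed. It therefore obeys the $j=0$ estimate, and the Hahn–Banach theorem gives a weak solution of $\mathsf L_LU=S$ with $\|U\|_0$ finite.

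For smooth $L$, apply the estimates to the regularization $U_\varepsilon$ defined by

$$e^{\gamma u}U_\varepsilon=\big[1-\varepsilon(\partial_u^2+\Delta_0)\big]^{-1}e^{\gamma u}U .$$

The commutator is bounded by $C(\|XU_\varepsilon\|_j+\|U_\varepsilon\|_j)$, uniformly in $\varepsilon$. Induction on $j$ shows that $\|U\|_{l+1}$ is finite. The case $L-L_a\in H^l$ follows by approximation, since the constant in (4.6) is uniform.
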